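# An Elementary Proof of Landsberg's Theorem on Complete Intersections of Quadrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X^n\subset\mathbb{CP}^{n+a}$ be a variety whose singular locus has dimension $b$, and suppose that $a<\frac{n-(b+1)+3}{3}$. Landsberg proved that $X$ is a complete intersection if its ideal is generated by quadrics, and that this can be detected from five derivatives at a general point. We give a short proof of both statements using only textbook algebraic geometry.

The key lemma says that a hypersurface of degree $d$ which does not contain $X$ can osculate to order $d$ only along a set of dimension at most $a+b$. It is proved by applying the maximum principle on one curve. The complete intersection theorem then follows from two dimension counts.

## §0. Introduction

**Small codimension and quadrics**

Hartshorne [H1] conjectured that a smooth variety $X^n\subset\mathbb P^{n+a}$ with $n>2a$ is a complete intersection. Landsberg [L2] proved a theorem of this kind for varieties defined by quadrics, with singularities allowed. Put $b=\dim X_{sing}$, with $b=-1$ when $X$ is smooth. His hypothesis is

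$$a<\frac{n-(b+1)+3}{3},\qquad\text{that is,}\qquad n\ge 3a+b-1. \tag{0.1}$$

**Corollary 2.3** ([L2], 6.29). *If (0.1) holds and $I_X$ is generated by quadrics, then $X$ is a complete intersection.*

The proof in [L2] uses moving frames to compute the fundamental forms of the Veronese re-embedding of $X$. It then applies the rank restriction theorem of [L1]. That theorem rests on Zak's theorem on tangencies [Z], which rests in turn on the Fulton–Hansen connectedness theorem [FH].

For smooth $X$, Ionescu and Russo [IR] later obtained the conclusion in Hartshorne's range $n\ge 2a+1$, which is larger than (0.1) when $a\ge4$. They study the lines on $X$, using theorems of Barth–Larsen, Faltings, Fulton–Hansen, Hwang and Bertram–Ein–Lazarsfeld.

Here we work in the range (0.1), for every $b$, and use none of these results. The whole proof of (2.3) consists of (1.1), (2.1) and (2.2) below.

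**Osculating hypersurfaces**

**Definition 0.2.** A form $P$, or the hypersurface it defines, *osculates to order $k$* at a smooth point $x\in X$ if $P|_X\in\mathfrak m_x^{k+1}$. We write $K_k=K_k(x)$ for the vector space of quadratic forms with this property.

For $k\ge1$, the differential at $x$ maps $K_k$ to the conormal space $N_x^*$. Landsberg's *generalized Monge system* is the fifth order system which expresses that $K_5\to N_x^*$ is onto. It is written out in (4.2). We also prove the local form of his theorem, in which nothing is assumed about the equations of $X$.

**Theorem 4.3** ([L2], 6.26 and 6.28). *Let $X$ be nondegenerate and satisfy (0.1), and let $x\in X$ be a general point.*

1. *We have $\dim\mathbb PK_3\le a+\binom{a+1}2-1$ and $\dim\mathbb PK_4\le a-1$. For $k=3,4$, the bound on $\dim\mathbb PK_k$ is attained if and only if $K_k\to N_x^*$ is onto.*
2. *A quadric that osculates to order four at $x$ is nonsingular at $x$.*
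3. *A quadric that osculates to order five at $x$ contains $X$.*
4. *If the generalized Monge system holds at $x$, then $\dim K_4=a$ and $K_4$ generates $I_X$. In particular, $X$ is a complete intersection.*

Nondegeneracy is implicit in [L2]. It is needed because the square of a linear form vanishing on $X$ would violate part 2.

**Overview**

In §1 we prove the lemma on which everything else depends.

**Lemma 1.1.** *Let $P$ be a form of degree $d\ge 1$ that does not vanish identically on $X$. The set of smooth points of $X$ at which $P$ osculates to order $d$ has dimension at most $a+b$.*

For $d=1$ this is the hyperplane case of Zak's theorem on tangencies. For arbitrary $d$ it is due to Pukhlikov when $X$ is a hypersurface ([P], Proposition 5), and to Cheltsov and Suzuki when $X$ is a complete intersection ([S], Proposition 2.1). See [K] for the history, which goes back to Fano and Segre.

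The idea of intersecting $X$ with a cone over the osculating locus comes from Pukhlikov. The arguments of [P] and [S] compute with residual intersections, using the equations of $X$. We put the vertex of the cone on $X$ and follow a single curve through the vertex, so no equations are needed. We have not found this argument in the literature.

In §2 we deduce that every quadric containing $X$ has rank at least $2a+1$. Any $a$ independent such quadrics then generate a prime ideal, which gives (2.3). The second fundamental form plays no part in this.

Sections 3 and 4 serve only for the local theorem. In §3 we show that the second fundamental form has no linear syzygies. The plan of that section, and its use in parts 1 and 2 of (4.3), are Landsberg's, but we prove the rank estimate we need directly from (1.1). In §4 we prove (4.3). Parts 3 and 4 are obtained differently from [L2], from (1.1) with $d=2$ and from §2.

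**Notation.** Varieties are complex, reduced and irreducible. We write $X^n\subset\mathbb PV$ with $\dim V=n+a+1$ and $a\ge1$. The smooth locus is $X_{sm}$, the homogeneous ideal is $I_X$, and its part of degree two is $I_2$. The affine cone over $Y\subset\mathbb PV$, including the origin, is $\hat Y$. *Nondegenerate* means not contained in a hyperplane. A *general* point is one in a suitable dense Zariski open set.

Besides the theorem on the dimension of fibres, we use three standard facts.

* (A) Every component of the intersection of two varieties of dimensions $r$ and $s$ in $\mathbb P^N$ has dimension at least $r+s-N$ ([H2], I.7.2).
* (B) The set of points where the differential of a morphism has rank at most $r$ has image of dimension at most $r$ ([H2], III.10.6).
* (C) A complete intersection subscheme of affine space that is regular in codimension one is normal ([H2], II.8.23).

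## §1. Hypersurfaces osculating along a subvariety

**Lemma 1.1.** *Let $P$ be a form of degree $d\ge1$ that does not vanish identically on $X$. The set $Z_P$ of smooth points of $X$ at which $P$ osculates to order $d$ has dimension at most $a+b$.*

*Proof.* Suppose $\dim Z_P\ge a+b+1$. The set $Z_P$ is closed in $X_{sm}$, and the intersection of $b+1$ general hyperplanes misses $X_{sing}$. Cutting $\overline{Z_P}$ with these hyperplanes, we find a *projective* variety $Y\subset Z_P$ with $\dim Y\ge a$.

Choose $v\in\hat X$ with $P(v)\ne0$. In $\mathbb P(V\oplus\mathbb C)=\mathbb P^{n+a+1}$ consider the two cones

$$\{[y:t]\mid y\in\hat Y\},\qquad \{[y:t]\mid y+tv\in\hat X\}.$$

Their dimensions are at least $a+1$ and exactly $n+1$, and both contain $[0:1]$. By (A), their intersection contains an irreducible projective curve $\Gamma$ through $[0:1]$. The function

$$g=\frac{P(y+tv)}{t^d}$$

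is regular on $\Gamma$ outside the finite nonempty set $\Gamma\cap\{t=0\}$.

Let $[y_0:0]$ be a point of this set. Then $[y_0]\in Y$, so $\hat X$ is a manifold near $y_0$. Represent the nearby points of $\Gamma$ by pairs $(y,t)$ near $(y_0,0)$. The points $y$ and $y+tv$ both lie on this manifold, at distance $O(|t|)$ from each other. Since $[y]\in Z_P$, all derivatives of $P|_{\hat X}$ of order at most $d$ vanish at $y$. Taylor's formula in a chart of $\hat X$ at $y_0$ gives $P(y+tv)=O(|t|^{d+1})$. Thus $g$ tends to $0$ at $[y_0:0]$.

So $g$ is holomorphic on the normalization of $\Gamma$ and has a zero. By the maximum principle it vanishes identically. But its value at $[0:1]$ is $P(v)\neq 0$. ∎

## §2. The quadrics containing $X$

**Lemma 2.1.** *If $X$ is nondegenerate, every nonzero $Q\in I_2$ has rank at least $n-a-b+2$.*

*Proof.* Choose coordinates with $Q=z_1^2+\dots+z_r^2$. By nondegeneracy, the projection $z\mapsto[z_1:\dots:z_r]$ is defined on a dense open subset of $X_{sm}$. Its image lies in a quadric of dimension $r-2$, so the fibre over some point $[c_1:\dots:c_r]$ has dimension at least $n-r+2$.

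At every point of this fibre, the hyperplane $\sum c_iz_i=0$ is the tangent hyperplane of $Q$, and is therefore tangent to $X$. By (1.1) with $d=1$, we get $n-r+2\le a+b$. ∎

**Theorem 2.2.** *Let $X$ be nondegenerate and satisfy (0.1). If $Q_1,\dots,Q_a\in I_2$ are linearly independent, then they generate $I_X$.*

*Proof.* By (2.1) and (0.1), every nonzero combination $\sum\lambda_iQ_i$ has rank at least $2a+1$, so its kernel in $V$ has dimension at most $n-a$. Let $D\subset V$ be the set where $dQ_1,\dots,dQ_a$ are dependent. It is the union of these kernels over $[\lambda]\in\mathbb P^{a-1}$, so $\dim D\le n-1$.

Let $W\subset V$ be the scheme defined by $Q_1,\dots,Q_a$. Each of its components has dimension at least $n+1$, and $W\setminus D$ is smooth of dimension $n+1$. Hence $W$ is a complete intersection which is regular in codimension one, and it is normal by (C). As a cone it is connected, so it is integral. It contains $\hat X$ and has the same dimension, so $W=\hat X$ as schemes. ∎

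This passage from high rank to a prime ideal is a standard one; compare [AH].

**Corollary 2.3.** *If (0.1) holds and $I_X$ is generated by quadrics, then $X$ is a complete intersection.*

*Proof.* The ideal contains no linear form, and it needs at least $a$ generators. Apply (2.2). ∎

**Remark 2.4.** The proof uses only that $\dim I_2\ge a$. So it is enough that $X$ be an irreducible component of an intersection of quadrics. Linear equations may be allowed as well, since passing to the linear span of $X$ lowers $a$ and preserves (0.1).

## §3. Linear syzygies in the second fundamental form

Let $x\in X_{sm}$. Choose affine coordinates $(u,w)\in\mathbb C^n\times\mathbb C^a$ centered at $x$ in which $X$ is locally a graph

$$w=f(u)=f_2(u)+f_3(u)+\cdots, \tag{3.1}$$

with $f_k$ homogeneous of degree $k$. Write $f_2=(q^1,\dots,q^a)$.

The coordinates $u^\alpha$ span the cotangent space $T^*$. The coordinates $w^\mu$ span $N^*$, which we regard as the space of equations of the hyperplanes tangent at $x$. The *second fundamental form* $II_x:N^*\to S^2T^*$ sends $h$ to the quadratic term of $h|_X$, so that $II_x(w^\mu)=q^\mu$.

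Let $\mathcal C=\{(x,[h])\mid x\in X_{sm},\ [h]\in\mathbb PN_x^*\}$, and let $\pi:\mathcal C\to\mathbb PV^*$ be the projection. We need the classical formula

$$\operatorname{rank}d\pi_{(x,[h])}=a-1+\operatorname{rank}II_x(h). \tag{3.2}$$

To check it, note that the hyperplanes tangent at $(s,f(s))$ have the equations $\lambda\cdot\big(w-f(s)-df_s(u-s)\big)$, with $\lambda\in\mathbb C^a\setminus 0$. The derivative of this expression at $(0,\lambda)$ in the direction $(\dot s,\dot\lambda)$ is $\dot\lambda\cdot w-\partial_{\dot s}(\lambda\cdot f_2)(u)$. This linear map has rank $a+\operatorname{rank}(\lambda\cdot f_2)$. Its image contains $h=\lambda\cdot w$, so projectivizing lowers the rank by one.

**Lemma 3.3** (compare [L2], 6.19 and 6.23). *Let $X$ be nondegenerate and satisfy (0.1), and let $x$ be general. If $l_1,\dots,l_a\in T^*$ satisfy $\sum l_\mu q^\mu=0$, then all $l_\mu$ are zero. In particular, the $q^\mu$ are linearly independent.*

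*Proof.* The claim is that the map $N^*\otimes T^*\to S^3T^*$, $h\otimes l\mapsto l\,II_x(h)$, is injective. This is a Zariski open condition on $x$, so suppose that it fails at every smooth point.

Write a nonzero element of the kernel as $\sum_{i=1}^ph_i\otimes l_i$, where the $h_i$ are independent, the $l_i$ are independent, and $1\le p\le a$. Restrict the relation $\sum l_i\,II_x(h_i)=0$ to the subspace $l_2=\dots=l_p=0$. We find that $II_x(h_1)$ vanishes on this subspace of codimension $p-1$, so it has rank at most $2p-2$. The same tensor can be written using any basis of the span of the $h_i$. Hence $\operatorname{rank}II_x(h)\le2p-2$ for all $h$ in this $p$-dimensional span.

Some value of $p$ occurs for a Zariski dense set of points $x$. For this $p$, the closed set

$$\Sigma=\{(x,[h])\in\mathcal C\mid \operatorname{rank}II_x(h)\le 2p-2\}$$

has dimension at least $n+p-1$. By (3.2) and (B), $\dim\pi(\Sigma)\le a+2p-3$. By (1.1) with $d=1$, the fibres of $\pi$ have dimension at most $a+b$. Therefore

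$$n+p-1\le(a+2p-3)+(a+b).$$

This gives $n\le 2a+p+b-2\le 3a+b-2$, contrary to (0.1). ∎

## §4. Osculating quadrics and the Monge system

Keep the coordinates (3.1), and view quadrics as polynomials of degree at most two in $(u,w)$. The surjectivity of $K_k\to N^*$ is condition (4.9.k) of [L2].

An $a$-tuple of elements of $K_2$ with differentials $w^1,\dots,w^a$ has the form

$$w-f_2(u)-A(u)w-B(w,w), \tag{4.1}$$

where $A$ is an $a\times a$ matrix of linear forms and $B$ is a symmetric bilinear map $\mathbb C^a\times\mathbb C^a\to\mathbb C^a$. Substitute $w=f(u)$ and collect the terms of degrees three, four and five. This shows that $K_5\to N^*$ is onto if and only if there exist $A$ and $B$ with

$$f_3=Af_2,\qquad f_4=Af_3+B(f_2,f_2),\qquad f_5=Af_4+2B(f_2,f_3). \tag{4.2}$$

This is the generalized Monge system. It takes the form (4.17) of [L2] on putting $F_k=k!\,f_k$ and writing $b^\mu_{\nu\tau}$ for the coefficients of $2B$.

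**Theorem 4.3.** *Let $X$ be nondegenerate and satisfy (0.1), and let $x\in X$ be a general point.*

1. *We have $\dim\mathbb PK_3\le a+\binom{a+1}2-1$ and $\dim\mathbb PK_4\le a-1$. For $k=3,4$, the bound on $\dim\mathbb PK_k$ is attained if and only if $K_k\to N_x^*$ is onto.*
2. *A quadric that osculates to order four at $x$ is nonsingular at $x$.*
3. *A quadric that osculates to order five at $x$ contains $X$.*
4. *If (4.2) holds at $x$, then $\dim K_4=a$ and $K_4$ generates $I_X$. In particular, $X$ is a complete intersection.*

*Proof. Parts 1 and 2.* A quadric singular at $x$ has the form

$$Q=e(u)+\sum l_\mu(u)w^\mu+\sum c_{\mu\nu}w^\mu w^\nu,$$

with $e$ quadratic, the $l_\mu$ linear and $(c_{\mu\nu})$ symmetric. The terms of $Q|_X$ of degrees two and three are $e$ and $\sum l_\mu q^\mu$. By (3.3), $Q\in K_3$ if and only if $e$ and all the $l_\mu$ vanish. So the kernel of $K_3\to N^*$ is $S^2N^*$, of dimension $\binom{a+1}2$.

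If moreover $Q\in K_4$, then $\sum c_{\mu\nu}q^\mu q^\nu=0$. Differentiating in an arbitrary direction $\xi$ gives

$$\sum_\mu\partial_\xi\Big(\sum_\nu c_{\mu\nu}q^\nu\Big)\,q^\mu=0.$$

By (3.3), each quadratic form $\sum_\nu c_{\mu\nu}q^\nu$ has all its derivatives zero, so it vanishes. The $q^\nu$ are independent, so $Q=0$. Thus $K_4\to N^*$ is injective. Since $\dim N^*=a$, parts 1 and 2 follow.

*Part 3.* Let $U\subset X_{sm}$ be a dense open set on which $\dim K_4(x)\le a$ and the spaces $K_5(x)$ form a vector bundle. Each $K_5(x)$ contains $I_2$. Suppose the inclusion is strict. After shrinking $U$, choose an algebraic section $x\mapsto Q_x\in K_5(x)\setminus I_2$, and define $\varphi:U\to\mathbb P(S^2V^*)$ by $\varphi(x)=[Q_x]$. The fibre of $\varphi$ over $[Q]$ lies in $Z_Q$, so it has dimension at most $a+b$ by (1.1) with $d=2$.

We now use the familiar fact that differentiating a family lowers its order of osculation by at most one. In local coordinates on $X$, let $G(s,u)$ be the value of $Q_s$ at the point with coordinate $u$. Then $G$ lies in the sixth power of the ideal of the diagonal $u=s$, so each $\partial G/\partial s^\alpha$ lies in the fifth power. That is, $\partial Q_s/\partial s^\alpha\in K_4(s)$.

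Hence $d\varphi_x$ takes values in $K_4(x)/\mathbb CQ_x$ and has rank at most $a-1$. By (B), $n\le(a-1)+(a+b)$, contrary to (0.1). So $K_5=I_2$.

*Part 4.* If (4.2) holds, then $a\le\dim K_5\le\dim K_4\le a$. By part 3, $K_4=K_5=I_2$. By (2.2), this space generates $I_X$. ∎

**Remark 4.4.** Part 3 does not follow from part 2 by local reasoning alone. Let $X^5\subset\mathbb P^9$ be the closure of the graph

$$w_\mu=u_\mu^2+s^{\mu+2},\qquad 1\le\mu\le4,$$

over $\mathbb C^5$ with coordinates $(s,u_1,\dots,u_4)$. At a point with $s=s_0$, the second fundamental form is spanned by four quadrics $du_\mu^2+c_\mu\,ds^2$. They form a regular sequence, so the conclusion of (3.3) holds. Consequently the third fundamental form vanishes and part 2 holds.

However, $1,s,\dots,s^6$ are all restrictions of quadrics to $X$, and hence so is $(s-s_0)^6$. The corresponding quadric osculates to order five and does not contain $X$. So Corollary 4.20 of [L2], as stated in the arXiv version, needs a further hypothesis. By (4.3), the inequality (0.1) is sufficient.
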